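# Short proofs of the composition theorems for states and observables in Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amour, Jager and Nourrigat proved that the scattering identification operator on a bosonic Fock space is an anti-Wick operator. We deduce this theorem from two identities on exponential vectors. The proof needs no extension theorem for holomorphic functions on Wiener space, no martingales and no finite-dimensional Bargmann theory. We also give short proofs of the other two theorems of their paper, the convergent composition series for Wick and Weyl symbols.

## 1. Setting and main theorem

We follow the definitions of [1]. Fix $h>0$ and a real separable Hilbert space $H$, and put $K=H_{\mathbb C}$. The product $z\cdot w$ is complex bilinear, and $\langle z,w\rangle=z\cdot\bar w$. All scalar products are linear in the first variable.

**Fock space.** Let $\mathcal F$ be the symmetric Fock space over $K$, with vacuum $\Omega$, creation operators $a^*(v)$ and second quantization $\Gamma$. An orthonormal basis $(e_j)$ of $H$ gives the orthonormal basis $u_\alpha=(\alpha!)^{-1/2}\prod_j a^*(e_j)^{\alpha_j}\Omega$ of $\mathcal F$. For $R\ge1$, let $\mathcal F^R$ be the Hilbert space of $f=(f_n)\in\mathcal F$ with
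$$\|f\|_R^2=\sum_n R^n\|f_n\|^2<\infty .$$
The vectors $a^*(v_1)\cdots a^*(v_m)\Omega$, with $v_k\in H$, span a space $\mathcal F^{\rm fin}$ that is dense in every $\mathcal F^R$. The composition of states is the bilinear map on $\mathcal F^{\rm fin}$ given by
$$I\big(a^*(v_1)\cdots a^*(v_m)\Omega,\ a^*(w_1)\cdots a^*(w_n)\Omega\big)=a^*(v_1)\cdots a^*(v_m)\,a^*(w_1)\cdots a^*(w_n)\Omega .$$

**Wiener space.** Let $\mathbb B$ be any Wiener extension of $H$, and let $\mu$ be the Gaussian measure of variance $h$ on $\mathbb B^2$. Let $\ell_v\in L^2(\mu)$ be the Gaussian variable attached to $v\in H^2$, extended complex linearly to $v\in K^2$.

The Segal isomorphism $S$ is the unitary map from the Fock space over $K^2$ onto $L^2(\mu)$ [10, Theorem 4.1]. For an orthonormal basis $(b_k)$ of $H^2$, it sends the basis vector of index $\alpha$ to $\prod_k H_{\alpha_k}(h^{-1/2}\ell_{b_k})$, where the $H_n$ are the orthonormal Hermite polynomials.

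**Segal–Bargmann transforms.** For $z\in K$ and $X=(q,p)\in H^2$, put
$$\varepsilon(z)=\sum_{n\ge0}\frac{z^{\otimes n}}{\sqrt{n!}},\qquad z_X=\frac{q+ip}{\sqrt{2h}},\qquad \theta z=\frac{(z,-iz)}{\sqrt2}\in K^2 .$$
The coherent states are $\Psi_X=e^{-|z_X|^2/2}\varepsilon(z_X)$. The transforms called $T_h^{FH}$ and $T_h^{FW}$ in [1] are
$$Tf(X)=\langle f,\varepsilon(z_X)\rangle,\qquad Wf=S\,\Gamma(\theta)f .$$
Since $\theta$ is an isometry, so is $W:\mathcal F\to L^2(\mu)$.

**Anti-Wick operators.** A subspace $E\subset H^2$ is called *complex* if $\{q+ip:(q,p)\in E\}$ is a complex subspace of $K$. For such an $E$ of finite dimension, let $P_E$ be the orthogonal projection of $K$ onto that subspace. Put $\tilde\pi_E=\sum_k\ell_{b_k}b_k:\mathbb B^2\to E$, where $(b_k)$ is any real orthonormal basis of $E$.

A function $F$ on $H^2$ has *stochastic extension* $\tilde F$ if $F\circ\tilde\pi_{E_n}\to\tilde F$ in $L^2(\mu)$ for every increasing sequence $(E_n)$ of finite-dimensional complex subspaces with dense union. Whenever $\tilde F\,Wf\in L^2(\mu)$, the vector $Op_h^{AW}(F)f$ is defined by
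$$\langle Op_h^{AW}(F)f,g\rangle=\int\tilde F\;Wf\;\overline{Wg}\,d\mu\qquad(g\in\mathcal F).$$

**Theorem 1.**

**(a)** *Let $R,R',R''\ge1$ and $1/R+1/R'=1/R''$. Then $I$ extends continuously to $\mathcal F^R\times\mathcal F^{R'}$, and*
$$\|I(f,g)\|_{R''}\le\|f\|_R\|g\|_{R'},\qquad T\,I(f,g)=Tf\cdot Tg .$$

**(b)** *For every $f\in\mathcal F$ and every finite-dimensional complex subspace $E$,*
$$(Tf)\circ\tilde\pi_E=W\,\Gamma(P_E)f\quad\text{a.e.}\tag{1}$$
*The function $Tf$ has stochastic extension $Wf$.*

**(c)** *Let $U\in\mathcal F^R$ and $f\in\mathcal F^{R'}$ with $1/R+1/R'\le1$. Then $WU\cdot Wf=W\,I(U,f)$, and*
$$I(U,f)=Op_h^{AW}(TU)\,f .$$

The components of the scattering identification operator are $J_\lambda=I(U_\lambda,\cdot)$, where $U_\lambda$ belongs to every $\mathcal F^R$. Thus (c) gives
$$J_\lambda=Op_h^{AW}(TU_\lambda)\quad\text{on the whole domain }\bigcup_{R'>1}\mathcal F^{R'}\text{ of }J_\lambda .$$
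For $h=1$ this is the main theorem of [1], Theorem 1.3. Theorem 1 also contains the results on which it rests there: Proposition 1.2, Proposition 2.10(i) and Theorem 2.12.

## 2. Previous work and what is new

The only earlier proof of the main theorem that I know is the one in [1]. It uses:

1. a multi-index coefficient estimate for the bound on $I$;
2. computations of both transforms in the basis $(u_\alpha)$, a power series expansion of $Tf$, and the Gateaux anti-holomorphy of $Tf$;
3. the finite-dimensional Bargmann theorem, to bound the restrictions of $Tf$;
4. a stochastic extension theorem for Gateaux anti-holomorphic functions [1, Theorem 2.11].

The last item is the deepest. It is quoted as a variant of [2, Theorem 8.8], which is proved by martingale methods. It is applied once to obtain an extension of $Tf$, and again to identify that extension with $Wf$.

**What is new here is the proof.** Identity (1) computes the finite-dimensional approximations of $Tf$ exactly. Both the existence and the value of the stochastic extension then follow from the strong convergence $\Gamma(P_{E_n})\to1$. This removes items 3 and 4. A single isometry gives both assertions of (a), which removes items 1 and 2. The final passage to the limit in (c) is as in [1]. No result of [1] or [2] is used.

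The tools are classical. For exponential vectors see [13]. The isometry in (a) is Aronszajn's construction for products of reproducing kernels [7]. Finite-dimensional forms of the inequality in (a) are due to Saitoh [14] and Burbea [8], and it is known for Gaussian Wick products [11]. The two forms of the infinite-dimensional Segal–Bargmann space are surveyed in [9]. Identity (1) is related to the familiar fact that second-quantized projections are conditional expectations [10], though we do not need that fact.

Sections 4 and 5 treat the other two theorems of [1].

* **Wick composition** [1, Theorem 3.1]. In finite dimension this is due to Mizrahi [12] and Appleby [6]. For a restricted symbol class see [3, §4.1]. The proof in [1] passes to Wiener space and differentiates a reproducing integral. We keep its use of Parseval's identity and Weyl translations, but work in $\mathcal F$ with no measure or integral.
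* **Weyl composition** [1, Theorem 4.1]. The proof in [1] compares coefficients through multinomial expansions and a hypergeometric identity. We replace that comparison by $e^Ae^B=e^{A+B}$ for commuting bounded operators. The exponential form of composition laws is classical, and is used in finite dimension in [5]. The point here is to choose a Banach space on which all the exponents are bounded.

## 3. Proof of the main theorem

### Standard facts on exponential vectors

The series $\varepsilon(z)$ converges in every $\mathcal F^R$, uniformly for bounded $z$, and is an entire function of $z$. Directly from the definitions, for any contraction $C$,
$$\langle\varepsilon(z),\varepsilon(w)\rangle_R=e^{R\langle z,w\rangle},\qquad \Gamma(C)\varepsilon(z)=\varepsilon(Cz),\tag{2}$$
$$\langle a^*(v_1)\cdots a^*(v_m)\Omega,\varepsilon(z)\rangle=\prod_k\langle v_k,z\rangle,\qquad\text{hence}\qquad \varepsilon(z)=\sum_\alpha\frac{z^\alpha}{\sqrt{\alpha!}}\,u_\alpha .\tag{3}$$

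The vectors $\varepsilon(z)$ are total in every $\mathcal F^R$. Indeed, differentiating $\varepsilon(tz)$ at $t=0$ gives the powers $z^{\otimes n}$, which are total by polarization. In particular, $T$ is injective.

Finally,
$$S\varepsilon(v)=\exp\big(h^{-1/2}\ell_v-\tfrac12\,v\cdot v\big)\qquad(v\in K^2).\tag{4}$$
If $v$ has finitely many nonzero coordinates, this follows from (3) and the generating function $\sum_n t^nH_n(x)/\sqrt{n!}=e^{tx-t^2/2}$. It extends to all $v$ because both sides are continuous in $v$ for convergence in measure.

### Proof of (a)

Put $k_z^R=\varepsilon(z/R)$. Then
$$\langle f,k_z^R\rangle_R=\langle f,\varepsilon(z)\rangle,\qquad \langle k_z^R,k_w^R\rangle_R=e^{\langle z,w\rangle/R}.$$
Since $1/R''=1/R+1/R'$, the assignment $k_z^{R''}\mapsto k_z^R\otimes k_z^{R'}$ preserves scalar products. It therefore extends to an isometry $V:\mathcal F^{R''}\to\mathcal F^R\otimes\mathcal F^{R'}$.

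The vector $m=V^*(f\otimes g)$ satisfies $\|m\|_{R''}\le\|f\|_R\|g\|_{R'}$, and
$$\langle m,\varepsilon(z)\rangle=\langle m,k_z^{R''}\rangle_{R''}=\langle f,k_z^R\rangle_R\,\langle g,k_z^{R'}\rangle_{R'}=\langle f,\varepsilon(z)\rangle\langle g,\varepsilon(z)\rangle .$$
That is, $Tm=Tf\cdot Tg$. For $f,g\in\mathcal F^{\rm fin}$, formula (3) shows that $I(f,g)$ has the same transform, so $I(f,g)=m$. Hence $(f,g)\mapsto V^*(f\otimes g)$ is the required extension. It does not depend on the choice of weights, because $T$ is injective.

### Proof of (b)

Put $\zeta(z)=h^{-1/2}\ell_{\theta z}$, which is complex linear in $z$. Since $\theta z\cdot\theta z=0$, formula (4) gives
$$W\varepsilon(z)=e^{\zeta(z)} .$$

Let $w_k=q_k+ip_k$ be an orthonormal basis of $P_EK$. The vectors $(q_k,p_k)$ and $(-p_k,q_k)$ form a real orthonormal basis of $E$, and $\sqrt2\,\theta w_k=(q_k,p_k)-i(-p_k,q_k)$. Therefore
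$$z_{\tilde\pi_E}=\frac1{\sqrt{2h}}\sum_k\big(\ell_{(q_k,p_k)}+i\,\ell_{(-p_k,q_k)}\big)w_k=\sum_k\overline{\zeta(w_k)}\,w_k .$$
By (2),
$$(T\varepsilon(z))\circ\tilde\pi_E=\exp\Big(\sum_k\langle z,w_k\rangle\,\zeta(w_k)\Big)=e^{\zeta(P_Ez)}=W\,\Gamma(P_E)\varepsilon(z).$$
So (1) holds for linear combinations of exponential vectors. When these converge to $f$ in $\mathcal F$, the left side of (1) converges pointwise and the right side converges in $L^2$. This proves (1) for every $f$.

Now let $E_n$ increase with dense union. The contractions $\Gamma(P_{E_n})$ tend strongly to the identity, because $\varepsilon(P_{E_n}z)\to\varepsilon(z)$ for every $z$. By (1), $(Tf)\circ\tilde\pi_{E_n}\to Wf$ in $L^2$.

### Proof of (c)

Compose the identity $T\,I(U,f)=TU\cdot Tf$ with $\tilde\pi_{E_n}$. By (b), the left side tends to $W\,I(U,f)$ in $L^2$, and the right side tends to $WU\cdot Wf$ in $L^1$. Hence $WU\cdot Wf=W\,I(U,f)\in L^2$. Since $W$ is an isometry,
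$$\langle I(U,f),g\rangle=\int WU\;Wf\;\overline{Wg}\,d\mu\qquad(g\in\mathcal F).$$
As $WU$ is the stochastic extension of $TU$, this is the assertion. ∎

**Remark.** By (a) and the injectivity of $T$, we have $I(\varepsilon(z),\varepsilon(w))=\varepsilon(z+w)$. After normalization this is the formula $I(\Psi_X,\Psi_Y)=e^{X\cdot Y/(2h)}\Psi_{X+Y}$, which is proved in [1] by a separate truncation argument.

## 4. Composition of Wick symbols

The Wick symbol of a bounded operator $A$ on $\mathcal F$ is $\sigma_A(X)=\langle A\Psi_X,\Psi_X\rangle$. Put
$$C_k^{\rm wick}(F,G)=2^{-k}\sum_{|\alpha|=k}\frac1{\alpha!}\,(\partial_q-i\partial_p)^\alpha F\;(\partial_q+i\partial_p)^\alpha G .$$

**Theorem 2** ([1, Theorem 3.1]). *For bounded operators $A$ and $B$, the symbols $\sigma_A,\sigma_B$ are $C^\infty$, and*
$$\sigma_{AB}=\sum_{k\ge0}h^k\,C_k^{\rm wick}(\sigma_A,\sigma_B).$$
*At each point, the sum over all $\alpha$ of the absolute values of the terms is at most $\|A\|\,\|B\|$. Each $C_k^{\rm wick}(\sigma_A,\sigma_B)$ is independent of the basis $(e_j)$. Moreover, $\sigma_A$ determines $A$.*

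*Proof.* Use the variable $z=z_X$, so that $\partial_{z_j}=\sqrt{h/2}\,(\partial_{q_j}-i\partial_{p_j})$. Berezin's two-point symbol
$$\kappa(z,z')=e^{-\langle z,z'\rangle}\langle A\varepsilon(z),\varepsilon(z')\rangle$$
is smooth, holomorphic in $z$ and anti-holomorphic in $z'$. Since $\sigma_A(z)=\kappa(z,z)$, the symbol is smooth and $\partial_z^\alpha\sigma_A(z)=\partial_w^\alpha\kappa(z+w,z)|_{w=0}$.

Fix $z=z_X$ and write $\Psi=\Psi_X$. By (2), the Weyl translation
$$D\varepsilon(w)=e^{-|z|^2/2-\langle w,z\rangle}\,\varepsilon(z+w)$$
preserves scalar products. It maps a total set to a total set, so it extends to a unitary operator. Substitution gives $\kappa(z+w,z)=\langle D\varepsilon(w),A^*\Psi\rangle$. Differentiating at $w=0$ with (3), we get the first of the formulas
$$\partial_z^\alpha\sigma_A=\sqrt{\alpha!}\,\langle Du_\alpha,A^*\Psi\rangle,\qquad \partial_{\bar z}^\alpha\sigma_B=\sqrt{\alpha!}\,\langle B\Psi,Du_\alpha\rangle .\tag{5}$$
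The second is the complex conjugate of the first for $A=B^*$.

Parseval's identity in the orthonormal basis $(Du_\alpha)$ now reads
$$\sigma_{AB}=\langle B\Psi,A^*\Psi\rangle=\sum_\alpha\frac1{\alpha!}\,\partial_z^\alpha\sigma_A\;\partial_{\bar z}^\alpha\sigma_B .$$
This is the stated series. By Cauchy–Schwarz, its absolute sum is at most $\|B\Psi\|\,\|A^*\Psi\|\le\|A\|\,\|B\|$. The terms with $|\alpha|=k$ add up to $\langle\Pi_kD^*B\Psi,D^*A^*\Psi\rangle$, where $\Pi_k$ is the projection onto the $k$-particle space. This expression involves no basis.

Finally, if $\sigma_A=0$, then (5) gives $A^*\Psi_X=0$ for all $X$, so $A=0$. ∎

The version for operators on $\mathcal F\otimes\mathbb C^d$ follows by applying the theorem to matrix entries.

## 5. Composition of Weyl symbols

Let $\rho$ be a continuous seminorm on a real Hilbert space. Let $\mathcal S_\rho$ be the space of smooth functions $F$ for which some constant $C$ satisfies
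$$|d^mF(X)(V_1,\dots,V_m)|\le C\,\rho(V_1)\cdots\rho(V_m)\quad\text{for all }m\ge0,\ X,\ V_1,\dots,V_m .$$
The least such $C$ is the norm of $F$. The space is complete, because a Cauchy sequence converges uniformly together with each of its derivatives, and the bounds pass to the limit. Since $C$ does not depend on $m$, we have:

> The directional derivatives $\partial_V$ are commuting bounded operators on $\mathcal S_\rho$, with $\|\partial_V\|\le\rho(V)$.

Let $Q(X)=(A_QX)\cdot X$ on $H^2$, where $A_Q\ge0$ is self-adjoint with finite trace $\tau$. The class $S(H^2,Q)$ of [1] is $\mathcal S_{\sqrt Q}$, with norm $\|\cdot\|_Q$. Put $s_j=Q(e_j,0)^{1/2}$ and $t_j=Q(0,e_j)^{1/2}$, so that $\sum_j(s_j^2+t_j^2)=\tau$. Then $\Delta=\sum_j(\partial_{q_j}^2+\partial_{p_j}^2)$ converges in operator norm on $S(H^2,Q)$, and likewise on $S(H^2,4Q)$.

As in [1], the quantization itself is taken from [4, §1 and §2.4]. For $F\in S(H^2,Q)$, the operator $Op_h^{\rm weyl}(F)$ is bounded, and its Wick symbol is the heat transform
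$$X\mapsto\lim_n\int_{E_n}F(X+Y)\,d\mu_{E_n,h/2}(Y).$$
Here $E_n$ is spanned by the $(e_j,0)$ and $(0,e_j)$ with $j\le n$, and $\mu_{E_n,h/2}$ is the Gaussian measure of variance $h/2$. No composition result from [4] is used.

By Taylor's formula, translation by $Y$ is the operator $e^{\partial_Y}$. Its Gaussian average over $E_n$ is $e^{h\Delta^{(n)}/4}$, where $\Delta^{(n)}$ is the $n$-th partial sum of $\Delta$. Letting $n\to\infty$ gives
$$\sigma_{Op_h^{\rm weyl}(F)}=e^{h\Delta/4}F .\tag{6}$$

Write $(x,\xi,y,\eta)$ for the variable of $H^2\times H^2$, and $r$ for restriction to the diagonal. Put
$$\Lambda=\sum_j(\partial_{y_j}\partial_{\xi_j}-\partial_{x_j}\partial_{\eta_j}),\qquad C_k^{\rm weyl}(F,G)=\frac{r\,\Lambda^k(F\otimes G)}{(2i)^k\,k!}.$$

**Theorem 3** ([1, Theorem 4.1]). *Let $F,G\in S(H^2,Q)$.*

**(i)** *We have $\|C_k^{\rm weyl}(F,G)\|_{4Q}\le\|F\|_Q\|G\|_Q\,(\tau/2)^k/k!$. Hence $K_h=\sum_kh^kC_k^{\rm weyl}(F,G)$ converges absolutely in $S(H^2,4Q)$.*

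**(ii)** *$Op_h^{\rm weyl}(F)\,Op_h^{\rm weyl}(G)=Op_h^{\rm weyl}(K_h)$.*

**(iii)** *For every $M\ge0$,*
$$\Big\|K_h-\sum_{k\le M}h^kC_k^{\rm weyl}(F,G)\Big\|_{4Q}\le\|F\|_Q\|G\|_Q\,\frac{(h\tau/2)^{M+1}}{(M+1)!}\,e^{h\tau/2}.$$

The bound in (iii) is smaller than the one stated in [1] by a factor $2^{M+1}$.

*Proof.* On $H^2\times H^2$, take $\rho(V,V')=Q(V)^{1/2}+Q(V')^{1/2}$. By Leibniz's rule, $F\otimes G$ lies in $\mathcal S_\rho$ with norm at most $\|F\|_Q\|G\|_Q$. Since $\rho(V,V)=(4Q(V))^{1/2}$, the map $r$ is a contraction from $\mathcal S_\rho$ to $S(H^2,4Q)$.

On $\mathcal S_\rho$, the operators $\partial_{x_j},\partial_{y_j}$ have norm at most $s_j$, and $\partial_{\xi_j},\partial_{\eta_j}$ have norm at most $t_j$. Hence $\|\Lambda\|\le\sum_j2s_jt_j\le\tau$. This proves (i) and shows that
$$K_h=r\,e^{-ih\Lambda/2}(F\otimes G).$$
Part (iii) follows from (i) and the inequality $\sum_{k>M}a^k/k!\le a^{M+1}e^a/(M+1)!$ for $a\ge0$.

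For (ii), let $\Delta_1,\Delta_2$ be the Laplacians in $(x,\xi)$ and in $(y,\eta)$, and put
$$\tilde\Delta=\sum_j\big[(\partial_{x_j}+\partial_{y_j})^2+(\partial_{\xi_j}+\partial_{\eta_j})^2\big],\qquad L=\sum_j(\partial_{x_j}-i\partial_{\xi_j})(\partial_{y_j}+i\partial_{\eta_j}).$$
All these series converge absolutely in operator norm on $\mathcal S_\rho$, and their sums commute with each other and with $\Lambda$. The chain rule gives $\Delta r=r\tilde\Delta$. Expanding the $j$-th terms gives
$$\tilde\Delta-2i\Lambda=2L+\Delta_1+\Delta_2 .$$
Therefore, with $F_1=e^{h\Delta/4}F$ and $G_1=e^{h\Delta/4}G$,
$$e^{h\Delta/4}K_h=r\,e^{\frac h4(\tilde\Delta-2i\Lambda)}(F\otimes G)=r\,e^{hL/2}(F_1\otimes G_1)=\sum_kh^k\,C_k^{\rm wick}(F_1,G_1).$$
The last equality is the multinomial formula for $L^k$.

By (6), the left side is the Wick symbol of $Op_h^{\rm weyl}(K_h)$. By (6) and Theorem 2, the right side is the Wick symbol of $Op_h^{\rm weyl}(F)\,Op_h^{\rm weyl}(G)$. A bounded operator is determined by its Wick symbol, so (ii) follows. ∎
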